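\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs for TSP with neighborhoods \\ of comparable size in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The TSP with neighborhoods (TSPN) asks for a shortest closed curve that
meets each of $n$ given regions. We give short, self-contained proofs of
the two principal results of Dumitrescu and Mitchell on this problem:
(1) a constant-factor approximation for arbitrary connected regions of
comparable diameters; and (2) a PTAS for disjoint unit disks, and for
nearly disjoint disks of nearly equal size. The first proof consists of one
greedy sweep and a spanning tree, and lowers the ratio for equal diameters
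from $33$ to $31$. The second rests on an averaging argument that treats
regions and tour edges alike. Neither proof calls on an approximation
scheme for points.
\end{abstract}

\section{Introduction}

A courier has parcels for $n$ customers. Each customer will collect a parcel
anywhere in a region of her own choosing, and the courier wants the
shortest round trip that enters every region. This is the {\em TSP with
neighborhoods} (TSPN). When the regions are points it is the Euclidean
TSP, so it is NP-hard. We are concerned with regions of
roughly the same size.

\paragraph{Related Work.}\quad
Arkin and Hassin~\cite{AH} obtained constant ratios for regions whose
diameters are parallel and of comparable length. Dumitrescu and
Mitchell~\cite{DM} removed the condition on directions. Their proof divides
the regions into two classes by slope, covers each class by parallel lines,
analyzes six cases, and merges the two tours by a combination lemma. It
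uses the approximation scheme for points of Arora~\cite{A98} and
Mitchell~\cite{M99}, and gives ratio $33$ for equal diameters. For other
classes of intersecting regions, see \cite{EFS,DT,DTdisks}.

The same paper~\cite{DM} gives a PTAS for disjoint unit disks by the
$m$-guillotine method. The difficulty is to decide which side of a cut is
to visit the disks that straddle it. This is handled by adding ``disk
spans'' to the tour, paid for by a second charging scheme.
Spirkl~\cite{S} found and closed a gap concerning the connection of these
spans to the tour. Bodlaender et al.~\cite{B} gave another PTAS for
disjoint fat regions of similar size, by bending the lines of Arora's
shifted dissection around the regions. Chan and Elbassioni~\cite{CE} and
Chan and Jiang~\cite{CJ} treat doubling metrics, with dynamic programs that
keep track of divided regions. More recently, approximation schemes have been found for
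arbitrarily overlapping unit disks~\cite{BCL} and for parallel segments of
similar length~\cite{GS}; we do not reprove these.

\paragraph{Summary of Our Results.}\quad
\begin{description}
\item[(1)] For connected regions with diameters in $[1/k,1]$, we obtain
ratio $19k+12$ (Theorem~\ref{thm:const}). There are no slope classes, and the
analysis compares the optimal tour only with a set of well-separated regions
or with one rectangle.

\item[(2)] For {\em arbitrary} regions of diameter at most $\delta$, we
compute a tour of length at most $(1+\eps)L^*+\eps n\delta$, where $L^*$ is
the optimum (Theorem~\ref{thm:add}). The PTAS for disks follows at once
(Corollary~\ref{cor:ptas}). Cuts are straight, and the dynamic program
records nothing about the regions that straddle them. No spans, patching
lemma or random shifts are needed. In particular, we bypass the guillotine
structure theorem of~\cite{DM}.
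\end{description}

Most of the tools are known, and the contribution is in how they are
combined. In (1), touring a greedily chosen subfamily with a detour
around each member is the method used for unit disks in~\cite{DM}, and
choosing the subfamily by a sweep is from~\cite{DT}. Smallest touching
rectangles appear in~\cite{AH,DM}, and grid cells too small to contain a
region appear in~\cite{DTdisks}. In (2), portals, cuts in the middle third and the
counting of noncrossing patterns are due to Arora~\cite{A96,A98}, and
optimizing over Eulerian networks follows Mitchell~\cite{M99}. Stopping at
cells of size $1/\eps$ and paying for the objects that are cut goes back to
Hochbaum and Maass~\cite{HM}; the closest use for the TSPN is in~\cite{GS}.
Detours to an arbitrary point of a region are used in~\cite{QQC} to split
instances whose visiting order is given.

\paragraph{Preliminaries.}\quad
A {\em region} is a nonempty compact subset of the plane, described, as
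in~\cite{DM}, by finitely many algebraic arcs of bounded degree. A {\em
tour} is a closed curve meeting all $n$ regions. We write $|T|$ for the
length of $T$, $T^*$ for an optimal tour, and $L^*=|T^*|$. A PTAS computes,
for each fixed $\eps>0$, a tour of length at most $(1+\eps)L^*$ in
polynomial time.

We work on a real RAM. Quantifier elimination over the reals takes
polynomial time when the number of variables and the degrees are
bounded~\cite[Chapter~11]{BPR}. This provides the primitives we need:
extreme points, diameters, intersection tests, a smallest rectangle of
given shape meeting all regions, and an optimal tour of a bounded number of
regions. Primitives of the same kind are used in~\cite{DM}.

\paragraph{Outline of the Paper.}\quad
Section~\ref{sec:pack} contains a packing bound for disks, and
Section~\ref{sec:ptas} the PTAS. Section~\ref{sec:diam} treats connected
regions of comparable diameters and can be read independently. We close with some questions.

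\section{Disks of Nearly Equal Size}
\label{sec:pack}

The following standard area bound (compare~\cite[Section~2]{DM}) is the only
place where we use the shape or the disjointness of the disks.

\begin{proposition}\label{prop:pack}
Suppose that each region has diameter at most $1$ and contains a disk of
radius $\rho$, and that no point lies in more than $b$ of these disks. Then
$n\le K(L^*+1)$, where $K=4b/\rho^2$.
\end{proposition}

\begin{proof}
Divide $T^*$ into at most $L^*+1$ arcs of length at most $1$. All regions
meeting one arc lie within distance $2$ of its starting point. Comparing
areas, there are at most $4\pi b/(\pi\rho^2)=K$ of them.
\end{proof}

\section{A PTAS for Disjoint Equal Disks}
\label{sec:ptas}

We fix a point in each region, its {\em anchor}, and let the side of a cut
that contains the anchor be responsible for the region. If the tour visits
the region on the wrong side, we send it to the anchor and back. A
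well-chosen cut makes this rare, and we obtain the following.

\begin{theorem}\label{thm:add}
Fix $\eps>0$. Given $n$ regions of diameter at most $\delta$, a tour of
length at most $(1+\eps)L^*+\eps n\delta$ can be computed in polynomial
time.
\end{theorem}

It suffices to prove this with $O(\eps)$ in place of $\eps$, for $\delta>0$ and an integer $1/\eps\ge 6$.

\paragraph{Rounding.}\quad
The union of the regions has diameter $\Delta\le L^*/2+2\delta$. Increasing
$\delta$ to $\Delta/n$, if necessary, therefore changes the error bound only by a constant
factor, and we may assume $\Delta\le n\delta$. Scale so that $\delta=1/\eps$.
Let $S_i$ be the set of points of $\mathbb{Z}^2$ within distance $1$ of the
$i$th region, and choose any anchor $p_i\in S_i$. Each $S_i$ has diameter at
most $d=\delta+2\ge 8$. A tour of the regions can be turned into a tour of
the sets $S_i$, and conversely, by detours of total length at most $2n$.
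Let $L\le L^*+2n$ be the length of a shortest tour of the sets $S_i$.

\paragraph{Windows.}\quad
Enclose the sets $S_i$ in an axis-parallel square $B$ of side $O(n/\eps)$
whose corners have coordinates in $\mathbb{Z}+\frac12$. This is the first
{\em window}. The {\em size} $s(W)$ of a window $W$ is the length of its
longer side, and $W$ is a {\em leaf} if $s(W)\le d/\eps$. A {\em cut} of any
other window is a segment across it, perpendicular to its longer side (the
horizontal one in case of a tie), that meets this side in its middle third
at a coordinate in $\mathbb{Z}+\frac12$. The two resulting rectangles are
again windows, called {\em children} of $W$.

Cutting keeps the ratio of the sides at most $3$, and any two successive cuts
divide the size by at least $3/2$. Hence:
\begin{description}
\item[(a)] A non-leaf window of size $s$ has at least $\lfloor s/3\rfloor\ge
s/4$ cuts, each of length at least $s/3$.
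\item[(b)] A chain of windows, each a child of the previous one, has at most
$h=2\lceil\log_{3/2}s(B)\rceil$ non-leaves. Over these,
$\sum 1/s(W)\le 2(\eps/d)\sum_{j\ge0}(2/3)^j=6\eps/d$.
\end{description}

Put $m=h/\eps$, and let $g(W)$ be the least of $1,2,4,\ldots$ that is at
least $s(W)/m$. The {\em portals} of $W$ are the points of $\partial W$ whose
coordinate along their side is a multiple of $g(W)$. There are at most
$4(m+1)$ of them. If $W'$ is a child of $W$, then $g(W')$ divides $g(W)$, so
the portals of $W$ lying in $W'$ are portals of $W'$.

\paragraph{Networks.}\quad
A {\em network} is a finite multiset of segments with endpoints in
$(\frac12\mathbb{Z})^2$; its length is counted with multiplicity. A point is
{\em odd} if it occurs an odd number of times as an endpoint (a segment of
length zero contributes twice). Intersections and connected components refer
to the union of the segments. A network $F$ is {\em admissible} for $W$ if
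\begin{description}
\item[(i)] $F$ lies in $W$, meets $\partial W$ only in portals, and has all
its odd points on $\partial W$; and
\item[(ii)] either $W$ is a leaf and $F$ meets $S_i$ for every $p_i\in W$, or
$F$ is the sum $F_1+F_2$ of networks admissible for the two children produced
by some cut of $W$.
\end{description}
By induction, a network admissible for $B$ meets every $S_i$.

\begin{lemma}\label{lem:struct}
There is a closed polygonal curve $T$ whose edges form a network admissible
for $B$, and for which $|T|+nd\le e^{92\eps}(L+nd)$.
\end{lemma}

\begin{proof}
Start with a shortest tour $T$ of the sets $S_i$, a polygon with vertices
$q_i\in S_i$. We subdivide $B$ one cut at a time and modify $T$ as we go,
maintaining two properties.
\begin{itemize}
\item Every edge of $T$ lies in a current window $W$, its endpoints are
integer points or portals of $W$, and it meets $\partial W$ at most in its
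endpoints.
\item The point $q_i\in S_i$ is a vertex of $T$ and lies in the same current window as
$p_i$.
\end{itemize}
Call the segment $p_iq_i$ a {\em tether}. The {\em weight} $w(W)$ of a
current window is the length of the edges in $W$, plus $d$ for each tether in
$W$. Thus $w(B)=L+nd$.

Let $W$ be a current window that is not a leaf, and write $s,g,w$ for
$s(W),g(W),w(W)$. No endpoint of an edge or tether in $W$ lies on a cut of
$W$. A segment of either kind therefore extends at least $1/2$ to both sides
of each cut that it crosses, and so crosses no more cuts than its length. The
number of crossings, over all cuts, is thus at most $w$. By (a), some cut $\ell$
is crossed by at most $4w/s$ edges and tethers. We split $W$ along $\ell$ and
make two repairs.
\begin{enumerate}
\item For each tether crossing $\ell$, insert the detour $q_ip_iq_i$ into
$T$, and then redefine $q_i=p_i$.
\item Replace each edge $uv$ that now crosses $\ell$ by the path $uzv$, where
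$z\in\ell$ is a point nearest to the crossing among those whose coordinate
along $\ell$ is a multiple of $g$.
\end{enumerate}
Since $|\ell|\ge s/3\ge g$, the point $z$ exists and is within distance $g$
of the crossing. It is interior to $W$ and is a portal of both children, so
both properties are preserved.

A crossing edge costs at most $2g$, and a crossing tether at most $2d+4g$.
As $g\le 1+2s/m$ and $d\ge 8$, the weights of the two children add up to at
most
\[
w+\frac{4w}{s}(2d+4g)\ \le\ w\,e^{\eta(W)},
\qquad\text{where}\quad \eta(W)=\frac{10d}{s}+\frac{32}{m}.
\]
By (b), the sum of $\eta$ over the non-leaves of any chain is at most $60\eps+32\eps$. Hence,
when only leaves remain, their total weight $|T|+nd$ is at most
$e^{92\eps}w(B)$.

Finally, let $W$ be any window that occurred, and consider the final edges
lying in $W$. Repairs inside $W$ do not change where its edges meet
$\partial W$, and no interior point of $W$ is odd, because $T$ is closed.
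This gives (i). Condition (ii) holds at the leaves by the second property, and
at the other windows by induction.
\end{proof}

\begin{lemma}\label{lem:dp}
For fixed $\eps$, a shortest connected network that is admissible for $B$ and has no odd
points can be computed in time $n^{O(1/\eps)}$.
\end{lemma}

\begin{proof}
The {\em type} of a network $F$ admissible for $W$ consists of its set of odd
points, the partition of $F\cap\partial W$ given by its components, and its
number of components. The partition is noncrossing, since disjoint paths in a
rectangle cannot join two interleaved pairs of boundary points. A cyclically
ordered set of $r$ points has at most $4^r$ noncrossing partitions (the
Catalan number). There are $O(m)$ portals, and at most $O(s(B)^2)$
components. So $W$ has $2^{O(m)}s(B)^2=n^{O(1/\eps)}$ types.

There are $O(s(B)^4)$ windows. Taking them in order of increasing area, we
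store a shortest admissible network of each type that occurs. In a leaf, we
try all networks that use each segment at most twice. Their number depends
only on $\eps$, and they suffice: deleting two out of three equal segments
changes neither the union nor the odd points.

In any other window, we try every cut and every pair $F_1,F_2$ of networks
stored for its two children, and keep, for each type, the shortest sum that satisfies (i).
To see that this is correct, note that the children have only boundary points
in common. The types of $F_1$ and $F_2$ therefore determine whether $F_1+F_2$
satisfies (i), and what its type is. So either part of a shortest network may be
replaced by the stored network of the same type.

The answer is the shortest network stored for $B$ with one component and no
odd points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Take the network of Lemma~\ref{lem:dp}; it is no longer than the curve of
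Lemma~\ref{lem:struct}. Subdivide its segments at all crossings and
endpoints. The result is a connected multigraph with even degrees, and an Euler
tour of it meets every $S_i$. After adding the detours to the original regions, we
have a tour of length at most
\[
2n+L+(e^{92\eps}-1)(L+nd)\ \le\ (1+O(\eps))L^*+O(\eps)\,n\delta ,
\]
because $L\le L^*+2n$, $n=\eps n\delta$ and $d\le 2\delta$.
\end{proof}

\begin{corollary}\label{cor:ptas}
For fixed $\rho$ and $b$, the TSPN has a PTAS for regions as in
Proposition~\ref{prop:pack}. In particular, it has a PTAS for disjoint equal
disks, and for disks whose radii are within a constant ratio and which become
disjoint when shrunk about their centers by a constant factor.
\end{corollary}

\begin{proof}
If $n<2K$, compute an optimal tour directly. Otherwise
Proposition~\ref{prop:pack} gives $n\le 2KL^*$, and Theorem~\ref{thm:add} with
$\delta=1$ gives ratio $1+(2K+1)\eps$. For disks, scale the largest diameter
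to $1$. The shrunken disks are then disjoint and have radii at least a constant
$\rho>0$.
\end{proof}

\section{Connected Regions of Comparable Diameters}
\label{sec:diam}

In this section the regions are connected and may overlap arbitrarily. After
scaling, their diameters lie in $[1/k,1]$ for a positive integer $k$; equal
diameters correspond to $k=1$. A {\em box of scale $\lambda$} is a closed
axis-parallel rectangle, with its interior, of width $2\lambda$ and height
$3\lambda$.

\begin{lemma}\label{lem:grid}
For every box $Q$ of scale $\lambda\le 1$, there is a closed curve $\gamma(Q)$ of
length at most $(19k+10)\lambda$ that contains $\partial Q$ and meets every
region that meets $Q$.
\end{lemma}

\begin{proof}
Draw a uniform grid on $Q$ with $3k$ columns and $5k$ rows, including
$\partial Q$. A connected set that meets $Q$ and avoids the grid lies in one
cell. No region does so, since a cell has diameter at most
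$\frac1k\sqrt{4/9+9/25}<\frac1k$.

The grid has length $(3k+1)3\lambda+(5k+1)2\lambda=(19k+5)\lambda$. Its
vertices of odd degree lie on $\partial Q$ and divide it into an even number
of arcs. Doubling every second arc makes all degrees even, and the cheaper of
the two ways to do this adds at most $5\lambda$. Let $\gamma(Q)$ be an Euler
tour of the result.
\end{proof}

\noindent{\bf Algorithm A.}

\medskip
\noindent{\em Step 1.} While regions remain, select a remaining region that
extends farthest to the left. Let $(a,b)$ be the lower left corner of its
bounding rectangle. Place the box $[a,a+2]\times[b-1,b+2]$, and discard all
regions that meet it. Let $R_1,\ldots,R_t$ be the selected regions, in order, and
$Q_1,\ldots,Q_t$ their boxes.

\medskip
\noindent{\em Step 2.} Output a tour according to the number of boxes.
\begin{description}
\item[Case 1: $t=1$.] Find a smallest box $Q$ that meets all regions, and output
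$\gamma(Q)$.
\item[Case 2: $t\ge2$.] Connect $\partial Q_1,\ldots,\partial Q_t$ by a minimum
spanning tree, each edge being a shortest segment between two of these
boundaries. Output an Euler tour of the doubled tree edges together with
$\gamma(Q_1),\ldots,\gamma(Q_t)$.
\end{description}

\begin{theorem}\label{thm:const}
Given $n$ connected regions with diameters in $[1/k,1]$, Algorithm {\bf A}
computes in polynomial time a tour of length at most $(19k+12)L^*$. For regions
of the same diameter, the ratio is at most $31$.
\end{theorem}

\begin{proof}
Each selected region lies in its own box and is discarded with it. So $t\le n$,
the running time is polynomial, and every region meets some $Q_j$.

\medskip
\noindent{\bf Case 1.} Since $Q_1$ meets all regions, $Q$ has scale
$\lambda\le1$, and $\gamma(Q)$ is a tour by Lemma~\ref{lem:grid}. Any box
containing $T^*$ meets all regions, and so has scale at least $\lambda$. Hence $T^*$
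has width at least $2\lambda$ or height at least $3\lambda$. Thus $L^*\ge4\lambda$ and
$|\gamma(Q)|\le(19k+10)L^*/4$.

\medskip
\noindent{\bf Case 2.} The output is a tour by Lemma~\ref{lem:grid}. Let $i<j$,
and let $(a,b)$ be the corner used for $Q_i$. Then
$R_i\subseteq[a,a+1]\times[b,b+1]$, while $R_j$ avoids $Q_i$ and has no point to
the left of $x=a$. So the selected regions are at pairwise distance more than
$1$. As the closed curve $T^*$ visits all $t\ge 2$ of them, we have $t\le L^*$.

The boxes are congruent, so none lies in the interior of another, and the distance between two
boundaries equals the distance between the two boxes. Since $T^*$ visits every
box, the spanning tree has length at most $L^*$. The output therefore has
length at most
\[
(19k+10)\,t+2L^*\ \le\ (19k+12)L^*. \qedhere
\]
\end{proof}

\section{Conclusion}

The proofs above suggest two questions.
\begin{description}
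\item[(1)] Our scheme takes time $n^{O(1/\eps)}$, as does the dynamic program
described in~\cite{DM}. That paper also remarks that grid-rounded guillotine
subdivisions make the exponent independent of $\eps$, which we have not
attempted. Is there an equally short argument for such a bound?
\item[(2)] Disks that overlap arbitrarily can violate the conclusion of
Proposition~\ref{prop:pack}. Can the PTAS of~\cite{BCL} for this case be derived
quickly from Theorem~\ref{thm:add}?
\end{description}

\end{document}
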